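\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}

\begin{document}

\title{Quadratic BSDEs with mean reflection:\\ a proof by comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Hibon, Hu, Lin, Luo and Wang \cite{HHLLW} that a quadratic BSDE with mean reflection and bounded terminal value has a unique deterministic flat solution. After an exponential change of variables, the reflecting term is the infimum of all deterministic terms that enforce the constraint. Existence, uniqueness and the uniform bound follow from one inequality, which is an instance of the comparison theorem for standard BSDEs. There is no fixed-point argument and no stitching of local solutions. The proof also shows that two hypotheses of the theorem can be dropped: the boundedness of the generator in $y$, and the Lipschitz condition on the reflection.
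\end{abstract}

\textbf{MSC-classification}: 60H10, 60H30.

\section{Introduction}

A backward stochastic differential equation (BSDE), in the sense of Pardoux and Peng \cite{PP}, asks for adapted processes $(X,Z)$ such that
\begin{equation}\label{bsde}
X_t=\xi+\int_t^T f(s,X_s,Z_s)ds-\int_t^T Z_sdB_s,\qquad \forall t\in[0,T].
\end{equation}
Kobylanski \cite{Ko} solved it for bounded $\xi$ and for generators of quadratic growth in $z$. In the reflected equation of El Karoui, Kapoudjian, Pardoux, Peng and Quenez \cite{EKPPQ}, a non-decreasing process $K$ is added to keep the solution $Y$ above an obstacle. Briand, Elie and Hu \cite{BEH} replaced the obstacle by a constraint on the mean, $\mathbb{E}[\ell(t,Y_t)]\geq0$. For Lipschitz generators they found a unique solution in which $K$ is deterministic and grows only when the constraint is active. It is called the deterministic flat solution.

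Hibon, Hu, Lin, Luo and Wang \cite{HHLLW} extended this result to quadratic generators. They construct an invariant ball and a contraction on a short interval, prove a uniform estimate, and stitch the local solutions together. The simplest proof we know of is that of Hu, Moreau and Wang \cite[Theorem 3.1]{HMW}, who do not require $f(t,y,0)$ to be bounded in $y$ and who also let $f$ depend on the law of $Y$. On top of the theory of \eqref{bsde}, their proof has five stages:
\begin{enumerate}
\item the solution in \cite{BEH} for generators free of $(y,z)$, by means of a reflection operator $L_t$;
\item its extension to generators free of $y$, which gives a formula for $K$;
\item a Lipschitz estimate for $L_t$, which needs an extra hypothesis on $\ell$;
\item a stability estimate, which makes the solution map a contraction on short intervals;
\item the stitching of local solutions.
\end{enumerate}
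Recent work on more general equations, such as \cite{LS}, also proceeds by contraction on short intervals.

The purpose of this paper is to replace this scheme by a direct construction. Fixed points were used in \cite{HHLLW} because the component $Y$ obeys no pointwise comparison theorem. Our observation is that an order structure is nevertheless available, if one takes $R_t=K_T-K_t$ as the unknown:
\begin{itemize}
\item Let $f$ be non-increasing in $y$, and let $Y$ solve the equation with a prescribed deterministic $R$. Then lowering $R$ raises $Y-R$. Consequently the infimum of all the $R$ for which the constraint holds is again such an $R$.
\end{itemize}
This infimum is the solution. A function that jumps, or that moves while the constraint is slack, could be lowered further, so the infimum does neither. This verification does the work of stage 1, and it applies at once to the full equation on $[0,T]$. In place of stages 2--5 we need only the inequality of Lemma \ref{key} and a multiplication by $e^{\lambda t}$, which makes any generator non-increasing in $y$. No result on reflected equations is quoted, and no sequence of processes has to converge. As by-products, the extra hypothesis on $\ell$ disappears and $K$ is seen to be minimal in a natural sense. We do not treat law-dependent generators.

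Several ingredients are borrowed. Subtracting the deterministic term to obtain a standard BSDE is the key observation of \cite{HHLLW}. The exponential change of variables is classical, and is used there to remove a linear term. Taking the infimum of supersolutions is Perron's method. Our uniqueness step adapts the usual argument for the Skorokhod problem, used in \cite{BEH} for generators free of $(y,z)$. Lemma \ref{key} is analogous to the monotonicity and discounting conditions of Blackwell \cite{Bl}.

Section 2 states the result and the classical theorem on which it rests. Section 3 treats generators that are non-increasing in $y$, and Section 4 reduces the general case to that one.

\subsubsection*{Notation.}
Let $B$ be a $d$-dimensional Brownian motion on a complete probability space $(\Omega,\mathscr{F},\mathbb{P})$, with augmented natural filtration $(\mathscr{F}_t)_{0\leq t\leq T}$. We use three spaces:
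\begin{itemize}
\item $\mathcal{S}^{\infty}$, the bounded continuous adapted real processes, with the essential supremum norm;
\item $\mathcal{A}^D$, the continuous non-decreasing deterministic functions $K$ with $K_0=0$;
\item $BMO$, the progressively measurable $\mathbb{R}^d$-valued processes $Z$ for which $\mathbb{E}[\int_\tau^T|Z_s|^2ds\,|\,\mathscr{F}_\tau]$ is bounded uniformly over stopping times $\tau\leq T$.
\end{itemize}
An inequality between continuous processes is meant to hold almost surely at all times.

\section{Quadratic BSDEs with mean reflection}

The equation under study is
\begin{equation}\label{mr}
\begin{cases}
Y_t=\xi+\int_t^T f(s,Y_s,Z_s)ds-\int_t^T Z_sdB_s+K_T-K_t,\\[2pt]
\mathbb{E}[\ell(t,Y_t)]\geq0,
\end{cases}\qquad\forall t\in[0,T].
\end{equation}
We keep the three standing assumptions of \cite{HHLLW}, in which $L$, $\lambda$ and $C$ are positive constants.
\begin{itemize}
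\item[$(H_\xi)$] $\xi$ is $\mathscr{F}_T$-measurable, $|\xi|\leq L$ and $\mathbb{E}[\ell(T,\xi)]\geq0$.
\item[$(H_f)$] $f:[0,T]\times\Omega\times\mathbb{R}\times\mathbb{R}^d\to\mathbb{R}$ is progressively measurable, $|f(t,0,0)|\leq L$, and almost surely, for all $t,y,p,z,q$,
\[
|f(t,y,z)-f(t,p,q)|\leq\lambda\big(|y-p|+(1+|z|+|q|)|z-q|\big).
\]
\item[$(H_\ell)$] $\ell:\Omega\times[0,T]\times\mathbb{R}\to\mathbb{R}$ is $\mathscr{F}_T\otimes\mathcal{B}([0,T]\times\mathbb{R})$-measurable. Almost surely it is continuous in $(t,y)$, strictly increasing in $y$, and $|\ell(t,y)|\leq C(1+|y|)$. Moreover $\mathbb{E}[\ell(t,\infty)]>0$ for every $t$.
\end{itemize}
Under $(H_\ell)$ the sets $\{t:\mathbb{E}[\ell(t,n)]>0\}$, $n\in\mathbb{N}$, form an increasing open cover of $[0,T]$. By compactness we can fix $b\geq0$ such that
\begin{equation}\label{b}
\mathbb{E}[\ell(t,b)]\geq0,\qquad\forall t\in[0,T].
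\end{equation}

\begin{definition}
A deterministic solution is a triple $(Y,Z,K)\in\mathcal{S}^\infty\times BMO\times\mathcal{A}^D$ satisfying \eqref{mr}. It is flat if $\int_0^T\mathbb{E}[\ell(t,Y_t)]dK_t=0$.
\end{definition}

\begin{theorem}\label{main}
Under $(H_\xi)$, $(H_f)$ and $(H_\ell)$, equation \eqref{mr} has exactly one deterministic flat solution $(Y,Z,K)$ on $[0,T]$, and
\[
\|Y\|_{\mathcal{S}^\infty}\leq 2e^{3\lambda T}\big(L(1+T)+b\big).
\]
\end{theorem}

\begin{corollary}\label{local}
Under the same assumptions, let $A\geq2e^{3\lambda}(2L+b)$ and $0<h\leq\min(1,T)$. Then \eqref{mr} has exactly one deterministic flat solution on $[T-h,T]$, and it satisfies $|Y|\leq A$.
\end{corollary}

\begin{remark}{\upshape
Put $L_t(\eta)=\inf\{x\geq0:\mathbb{E}[\ell(t,\eta+x)]\geq0\}$. In \cite[Section 4]{HHLLW} the constant $L$ is chosen so large that $L_t(0)\leq L$ for all $t$, which means that we may take $b=L$. Theorem \ref{main} and Corollary \ref{local} therefore contain the global and the local theorem of that paper (Theorems 2.5 and 2.4 there), including the dependence of the constants. Both of those theorems assume in addition
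\begin{itemize}
\item[$(H_L)$] $|L_t(\eta)-L_t(\eta')|\leq C\,\mathbb{E}|\eta-\eta'|$ for all $t$ and all square integrable $\eta,\eta'$,
\end{itemize}
and the global one also assumes $|f(t,y,0)|\leq L$ for all $y$. We use neither condition, and the operator $L_t$ does not appear in the proof.}
\end{remark}

We rely only on the basic theorem for the equation without reflection, which \cite{HHLLW} and \cite{HMW} also take as given.

\begin{theorem}[\cite{Ko}; see also \cite{BE} and {\cite[Chapter 7]{Zh}}]\label{classical}
Let $\xi,\xi'$ be bounded and $\mathscr{F}_T$-measurable, and let $f,f'$ satisfy $(H_f)$ for some constants.
\begin{itemize}
\item[{\rm(i)}] Equation \eqref{bsde} has a unique solution $(X,Z)\in\mathcal{S}^\infty\times BMO$.
\item[{\rm(ii)}] Let $(X',Z')$ be the solution for $(\xi',f')$. If $\xi\leq\xi'$ and, $dt\otimes d\mathbb{P}$-a.e., $f(t,\cdot,\cdot)\leq f'(t,\cdot,\cdot)$, then $X\leq X'$.
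\end{itemize}
\end{theorem}

Since (ii) is stated in the literature under varying hypotheses, we recall its standard proof by linearization, as in \cite{HIM}. Write
\[
f(t,X'_t,Z'_t)-f(t,X_t,Z_t)=\alpha_t(X'_t-X_t)+\beta_t\cdot(Z'_t-Z_t),
\]
with $|\alpha|\leq\lambda$ and $|\beta|\leq\lambda(1+|Z|+|Z'|)$. As $\beta\in BMO$, the stochastic exponential of $\int\beta\,dB$ is a martingale \cite[Theorem 2.3]{Ka}. Under the equivalent probability that it defines, $e^{\int_0^t\alpha_sds}(X'_t-X_t)$ is a bounded local supermartingale with non-negative terminal value, so it is non-negative.

\section{The monotone case}

Throughout this section $(H_\xi)$, $(H_f)$ and $(H_\ell)$ hold, and \emph{$f$ is non-increasing in $y$}.

Let $\mathcal{R}$ be the set of all non-increasing functions $R:[0,T]\to[0,\infty)$. We require neither continuity nor $R_T=0$, so $\mathcal{R}$ contains the non-negative constants and is closed under pointwise infima. For $R\in\mathcal{R}$, Theorem \ref{classical}(i) gives a unique solution $(X^R,Z^R)$ of
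\begin{equation}\label{XR}
X^R_t=\xi+\int_t^T f(s,X^R_s+R_s,Z^R_s)ds-\int_t^TZ^R_sdB_s .
\end{equation}
Set
\[
g^R(t,x)=\mathbb{E}[\ell(t,X^R_t+x)].
\]
This function is strictly increasing in $x$, and jointly continuous by dominated convergence. We call $R$ \emph{admissible} if $g^R(t,R_t)\geq0$ for all $t\in[0,T]$.

With $R_t=K_T-K_t$, the first line of \eqref{mr} says that $(Y-R,Z)$ solves \eqref{XR}. The deterministic solutions are thus exactly the triples
\begin{equation}\label{triple}
(Y,Z,K)=(X^R+R,\ Z^R,\ R_0-R),
\end{equation}
where $R$ is admissible and continuous and $R_T=0$. For such an $R$ the function $t\mapsto g^R(t,R_t)$ is continuous and non-negative, so the solution is flat if and only if
\begin{equation}\label{flat}
R\text{ is constant near every $t$ at which }g^R(t,R_t)>0.
\end{equation}

\begin{lemma}\label{key}
Let $R,S\in\mathcal{R}$ and $m\geq0$. If $R\leq S+m$, then
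\[
X^R+m\geq X^S+me^{-\lambda T}.
\]
In particular, $R\leq S$ implies $X^R\geq X^S$ and hence $g^R\geq g^S$.
\end{lemma}

\begin{proof}
Let $c_t=me^{-\lambda(T-t)}$. The pair $(X^S+c-m,Z^S)$ solves the BSDE with terminal value $\xi$ whose generator is the left-hand side of
\[
f(t,y+S_t+m-c_t,z)-\lambda c_t\ \leq\ f(t,y+S_t+m,z)\ \leq\ f(t,y+R_t,z).
\]
The first inequality is the Lipschitz condition and the second is monotonicity. Theorem \ref{classical}(ii) gives $X^S+c-m\leq X^R$.
\end{proof}

\begin{theorem}\label{mono}
There is a smallest admissible function $R$, and the corresponding triple \eqref{triple} is the unique deterministic flat solution of \eqref{mr}. It satisfies $|Y|\leq2M$, where $M=e^{\lambda T}(L(1+T)+b)$.
\end{theorem}

\begin{proof}
{\it Step 1. The smallest admissible function.}
We first note that $|X^0|\leq L(1+T)$. Indeed, for $u_t=L(1+T-t)$, the pair $(u,0)$ solves the BSDE with terminal value $L\geq\xi$ and generator $f+L-f(t,u_t,0)\geq f$. So $X^0\leq u$, and symmetrically $X^0\geq-u$. Lemma \ref{key} now gives
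\[
X^M+M\geq X^0+Me^{-\lambda T}\geq b,
\]
so the constant $M$ is admissible by \eqref{b}.

Let $R\in\mathcal{R}$ be the pointwise infimum of all admissible functions, and write $g=g^R$. For each admissible $S$ the lemma gives $g(t,S_t)\geq g^S(t,S_t)\geq0$. Taking the infimum over $S$ at fixed $t$, we get $g(t,R_t)\geq0$. Thus $R$ is admissible.

Since $0\leq R\leq M$, the lemma also gives $X^0-M\leq X^R\leq X^0$. Hence $|X^R+R|\leq|X^0|+M\leq2M$.

\medskip
{\it Step 2. Existence.}
We must show that $R$ is continuous, vanishes at $T$ and satisfies \eqref{flat}. All three follow from this property, valid for $a\in[0,T]$ and $x\geq0$:
\begin{equation}\label{cut}
g(\cdot,x)\geq0\text{ on }[a,T]\quad\Longrightarrow\quad R_a\leq x.
\end{equation}
To prove it, let $S=R$ on $[0,a)$ and $S=\min(R,x)$ on $[a,T]$. Then $S\in\mathcal{R}$ and $S\leq R$, so $g^S(t,S_t)\geq g(t,S_t)\geq0$ for all $t$. Thus $S$ is admissible, and $R_a\leq S_a\leq x$.

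Put $R_{0-}=R_0$ and $R_{T+}=0$, and fix $t\in[0,T]$. For $s>t$ we have $g(s,R_{t+})\geq g(s,R_s)\geq0$. Also $g(t,R_{t+})\geq0$, by continuity if $t<T$ and by $(H_\xi)$ if $t=T$. So for any $x>R_{t+}$ the function $g(\cdot,x)$ is positive on $[t,T]$, and therefore on $[(t-\varepsilon)^+,T]$ for some $\varepsilon>0$. By \eqref{cut}, $R_{t-}\leq x$. It follows that $R_{t-}=R_{t+}$ for every $t$, that is, $R$ is continuous and $R_T=0$.

Next suppose that $g(t,R_t)>0$. By continuity, $t$ has a neighbourhood $[a,a']$ in $[0,T]$ on which $g(\cdot,R_{a'})>0$. For $s\geq a'$ we have $g(s,R_{a'})\geq g(s,R_s)\geq0$. By \eqref{cut}, $R_a\leq R_{a'}$, so $R$ is constant on $[a,a']$. This is \eqref{flat}.

\medskip
{\it Step 3. Uniqueness.}
Let $S$ correspond to any deterministic flat solution. It is admissible, so $S\geq R$. Suppose that $m=\max(S-R)>0$, and let $t$ be the last time at which this maximum is attained. Then $t<T$, because $S_T=R_T=0$. Since $S\leq R+m$, Lemma \ref{key} gives
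\[
X^S_t+S_t=X^S_t+m+R_t>X^R_t+R_t .
\]
Hence $g^S(t,S_t)>g(t,R_t)\geq0$, and by flatness $S$ is constant near $t$. As $R$ is non-increasing, $S-R\geq m$ just after $t$. This contradicts the choice of $t$. Therefore $S=R$, and the two triples \eqref{triple} coincide.
\end{proof}

\section{General case}

\begin{proof}[Proof of Theorem \ref{main}]
Define
\begin{gather*}
\widetilde\xi=e^{\lambda T}\xi,\qquad \widetilde\ell(t,y)=\ell(t,e^{-\lambda t}y),\\
\widetilde f(t,y,z)=e^{\lambda t}f(t,e^{-\lambda t}y,e^{-\lambda t}z)-\lambda y .
\end{gather*}
These data satisfy $(H_\xi)$, $(H_f)$, $(H_\ell)$ and \eqref{b}, with $(L,\lambda,b)$ replaced by $(e^{\lambda T}L,2\lambda,e^{\lambda T}b)$. The first term of $\widetilde f$ is $\lambda$-Lipschitz in $y$, so $\widetilde f$ is non-increasing in $y$. By the product rule,
\[
(\widetilde Y_t,\widetilde Z_t,\widetilde K_t)=\Big(e^{\lambda t}Y_t,\ e^{\lambda t}Z_t,\ \int_0^te^{\lambda s}dK_s\Big)
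\]
defines a bijection between the deterministic solutions for $(\xi,f,\ell)$ and those for $(\widetilde\xi,\widetilde f,\widetilde\ell)$. It preserves flatness in both directions, because $\widetilde\ell(t,\widetilde Y_t)=\ell(t,Y_t)$ and the measures $d\widetilde K$ and $dK$ are equivalent. Theorem \ref{mono} gives existence, uniqueness and
\[
|Y|\leq|\widetilde Y|\leq2e^{2\lambda T}e^{\lambda T}\big(L(1+T)+b\big),
\]
as claimed.
\end{proof}

\medskip
\begin{proof}[Proof of Corollary \ref{local}]
Theorem \ref{classical} holds on $[T-h,T]$. For existence, extend the generator by zero to earlier times and restrict the solution. Comparison, and with it uniqueness, has the same proof as before. The rest of our argument does not depend on where time starts. So Theorem \ref{main} holds on $[T-h,T]$, with the bound $2e^{3\lambda h}(L(1+h)+b)\leq A$.
\end{proof}

\begin{remark}{\upshape
The construction shows that the flat solution has the least weighted reflection. For every deterministic solution $(Y',Z',K')$,
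\[
\int_t^Te^{\lambda s}dK_s\leq\int_t^Te^{\lambda s}dK'_s,\qquad\forall t\in[0,T].
\]
This holds for every generator satisfying $(H_f)$. The minimality results of \cite{BEH,HHLLW} concern $Y$ instead, and assume that $f$ depends on $y$ through a deterministic linear term.}
\end{remark}

We close with two examples on the hypotheses. Neither is needed for the proof.

\begin{example}{\upshape
The bound must involve $b$. Take $\xi=0$, $f=0$ and $\ell(t,y)=y/n-(T-t)$ with $n\geq1$. The constants in $(H_\xi)$, $(H_f)$, $(H_\ell)$ and $(H_L)$ can be chosen independently of $n$, while the flat solution is $Y_t=n(T-t)$, $Z=0$, $K_t=nt$.}
\end{example}

\begin{example}{\upshape
Theorem \ref{main} covers $\ell(t,y)=\tanh y$, for which $(H_L)$ fails. To see this, let $p\in(0,1)$ and let $\eta_n$ take the values $0$, $n$, $-n$ with probabilities $p$, $\frac{1-p}{2}$, $\frac{1-p}{2}$. Put $\eta_n'=\eta_n-\mathbf{1}_{\{\eta_n=0\}}$. Then $L_t(\eta_n)=0$ and $\mathbb{E}|\eta_n-\eta_n'|=p$. For $0\leq x<1$ we have $\mathbb{E}[\tanh(\eta'_n+x)]\to p\tanh(x-1)<0$, so $\liminf_nL_t(\eta_n')\geq1$. Condition $(H_L)$ would force $1\leq Cp$ for every $p$.}
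\end{example}

\begin{thebibliography}{99}

\bibitem{Bl} D. Blackwell, Discounted dynamic programming, \emph{Ann. Math. Statist.} 36 (1965), 226--235.

\bibitem{BE} P. Briand and R. Elie, A simple constructive approach to quadratic BSDEs with or without delay, \emph{Stochastic Process. Appl.} 123 (2013), 2921--2939.

\bibitem{BEH} P. Briand, R. Elie and Y. Hu, BSDEs with mean reflection, \emph{Ann. Appl. Probab.} 28 (2018), 482--510.

\bibitem{EKPPQ} N. El Karoui, C. Kapoudjian, E. Pardoux, S. Peng and M.-C. Quenez, Reflected solutions of backward SDE's, and related obstacle problems for PDE's, \emph{Ann. Probab.} 25 (1997), 702--737.

\bibitem{HHLLW} H. Hibon, Y. Hu, Y. Lin, P. Luo and F. Wang, Quadratic BSDEs with mean reflection, arXiv:1705.09852 (2017).

\bibitem{HIM} Y. Hu, P. Imkeller and M. M\"uller, Utility maximization in incomplete markets, \emph{Ann. Appl. Probab.} 15 (2005), 1691--1712.

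\bibitem{HMW} Y. Hu, R. Moreau and F. Wang, General mean reflected BSDEs, arXiv:2211.01187 (2022).

\bibitem{Ka} N. Kazamaki, \emph{Continuous Exponential Martingales and BMO}, Lecture Notes in Math. 1579, Springer, 1994.

\bibitem{Ko} M. Kobylanski, Backward stochastic differential equations and partial differential equations with quadratic growth, \emph{Ann. Probab.} 28 (2000), 558--602.

\bibitem{LS} H. Li and J. Shi, Mean-field backward stochastic differential equations with nonlinear resistance and double mean reflections, arXiv:2605.15781 (2026).

\bibitem{PP} E. Pardoux and S. Peng, Adapted solution of a backward stochastic differential equation, \emph{Systems Control Lett.} 14 (1990), 55--61.

\bibitem{Zh} J. Zhang, \emph{Backward Stochastic Differential Equations: From Linear to Fully Nonlinear Theory}, Springer, 2017.

\end{thebibliography}

\end{document}
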